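\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dia}{\pi_{\mathrm{dia}}}
\newcommand{\ind}{\pi_{\mathrm{ind}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Proof of the Optimality of the Diamond Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
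Wang and Zhang showed that the diamond transport solves the quadratic-form optimal transport (QOT) problem for symmetric marginals and a class of product costs built from completely monotone functions. We prove this theorem, with uniqueness, in about a page. The main step uses two facts: an even concave function decreases away from the origin, and two events overlap at least as much as the Fr\'echet bound requires. The proof needs no approximation of the marginals and no theorem on optimal transport. The same argument handles the rectangular and $q$-rectangular costs, and it gives the exact support threshold for the Gaussian cost. A three-point example shows that the concavity hypothesis of the theorem must be imposed on an interval.

\smallskip
\noindent\textbf{MSC classification 2020}: 49Q22; 62H05
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R$, and write $\Pi(\mu,\nu)$ for the set of their couplings. In quadratic-form optimal transport (QOT), introduced by \citet{WZ25}, a cost is paid for a pair of points drawn independently from the coupling. The problem is
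\begin{align*}
\mbox{to minimize}\quad&\iint c(x,y,x',y')\dd\pi(x,y)\dd\pi(x',y')\\
\mbox{subject to}\quad&\pi\in\Pi(\mu,\nu).
\end{align*}
Explicit solutions are scarce. The main one in \citet[Theorem 12]{WZ25} concerns symmetric marginals and the cost function
\begin{equation}\label{eq:cost}
c(x,y,x',y')=\phi((x-x')^2)\,\phi((y-y')^2),
\end{equation}
where $\phi$ is completely monotone and $t\mapsto\phi(t^2)$ is concave over the range of distances that occur. The minimizer is the \emph{diamond transport} $\dia$, whose copula is uniform on the boundary of a diamond inscribed in the unit square. The purpose of this paper is to give a short proof of that theorem.

\bigskip
\textbf{Earlier proofs.}
The original proof linearizes the problem at $\dia$ and shows that the linearized cost $\tilde c(x,y)=\int c(x,y,\cdot,\cdot)\dd\dia$ is supermodular on two quadrants and submodular on the other two. This takes a long case analysis of integrals of second and third derivatives of $c$ \citep[Lemma 13]{WZ25}. Cyclical monotonicity then identifies an optimizer for $\tilde c$.

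The closest work, which contains the simplest earlier proof known to us, is \citet[Theorem 2 and Remark 1]{WZ26}. It describes $\dia$ as a pair of antimonotone radii with independent signs, and it allows nonproduct costs. One lemma there derives the modularity pattern of $\tilde c$ from conditions on a mixed derivative of the cost. A second solves the resulting linear problem by a quadrant rearrangement. The result is then carried from atomless to general marginals by the stability theorem for QOT. Costs of power type require three further limits: a truncation, a regularization and a Taylor expansion.

\bigskip
\textbf{The argument.}
We take two ideas from these papers: the expansion of the transport cost around $\dia$, and the description of $\dia$ by radii and signs. Our observation is that the remaining machinery can be dropped. When the radii of the second point are fixed and its signs are averaged out, \eqref{eq:cost} becomes an even concave function of $x$ times an even concave function of $y$. The factors therefore decrease in $|x|$ and $|y|$, and the Fr\'echet bound shows at once that $\dia$ minimizes the expectation of their product. We never differentiate $\tilde c$ or study its modularity, and atoms need no separate treatment. The quadratic term of the expansion is the integral of a squared Fourier transform, which also gives uniqueness.

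Table \ref{tab:summary} lists the results obtained in this way. In its first four rows, our contribution is the proof.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
Cost function & Marginals & Location & Earlier result\\\hline
$\phi((x-x')^2)\phi((y-y')^2)$ & symmetric & Theorem \ref{thm:main} & 2025, Theorem 12\\
$|x-x'||y-y'|$ & general & Theorem \ref{thm:power} & 2025, Theorem 11\\
$|x-x'|^p|y-y'|^q$, $p,q\in[1,2]$ & symmetric & Theorem \ref{thm:power} & 2025, Theorem 14; 2026, Theorem 3\\
$h(|x-x'|,|y-y'|)$ & symmetric & Proposition \ref{prop:h} & 2026, Theorem 2\\
$e^{-\alpha((x-x')^2+(y-y')^2)}$ & symmetric & Proposition \ref{prop:gauss} & 2026, Example 2(ii), on half the range\\\hline
\end{tabular}
\caption{QOT problems solved by $\dia$, with further hypotheses omitted. The years refer to \citet{WZ25} and \citet{WZ26}.}
\label{tab:summary}
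\end{table}

One point in the original statement needs correction. It asks for the concavity condition only on some set carrying the squared distances. Read literally, this is false when the set has gaps. We prove the theorem when the set is an interval, which is the reading that both earlier proofs use; see Remark \ref{rem:D}.

Section \ref{sec:framework} fixes notation. Section \ref{sec:main} proves the main theorem, Section \ref{sec:other} treats other cost functions, and Section \ref{sec:concl} concludes. Appendix \ref{app:gap} gives the counterexample to the literal statement, and Appendix \ref{app:gauss} determines the Gaussian threshold.

\section{Framework}\label{sec:framework}

The words increasing and decreasing are meant in the weak sense. We write $Q_\mu$ for the left quantile function of $\mu$, and $\mathcal P_p(\R)$ for the probability measures with a finite $p$-th absolute moment. Throughout, $W$ is uniform on $(0,1)$, the signs $\varepsilon,\eta$ are uniform on $\{-1,1\}$, and these three variables are independent.

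\begin{definition}[\citealp{WZ25}]
The \emph{diamond transport} $\dia\in\Pi(\mu,\nu)$ is the law of $(Q_\mu(U),Q_\nu(V))$, where $(U,V)$ is uniform on $\{(u,v):|u-1/2|+|v-1/2|=1/2\}$. Parametrizing the four sides, it is the law of
\begin{equation}\label{eq:dia}
\left(Q_\mu\Big(\frac{1+\varepsilon W}{2}\Big),\ Q_\nu\Big(\frac{1+\eta(1-W)}{2}\Big)\right).
\end{equation}
\end{definition}

A measure is \emph{symmetric} if it is invariant under reflection in some point. All our costs depend only on $|x-x'|$ and $|y-y'|$, so we always translate symmetric marginals to have centre $0$. Then $Q_\mu(1-t)=-Q_\mu(t)$ for all but countably many $t$, and likewise for $\nu$. Hence
\begin{equation}\label{eq:radii}
\dia\mbox{ is the law of }(\varepsilon A,\eta B),\qquad A=Q_\mu\Big(\frac{1+W}{2}\Big),\quad B=Q_\nu\Big(1-\frac W2\Big).
\end{equation}
The radii $A$ and $B$ are nonnegative, $A$ is increasing in $W$, and $B$ is decreasing in $W$.

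For finite signed measures $\sigma,\tau$ on $\R^2$, put
$$
\langle\sigma,\tau\rangle=\iint c\dd\sigma\otimes\mathrm{d}\tau,
\qquad
\hat\sigma(s,t)=\int e^{i(sx+ty)}\dd\sigma(x,y).
$$
The form $\langle\cdot,\cdot\rangle$ is symmetric, and the transport cost of $\pi$ is $\langle\pi,\pi\rangle$. For $\pi\in\Pi(\mu,\nu)$ and $\sigma=\pi-\dia$, bilinearity gives
\begin{equation}\label{eq:expand}
\langle\pi,\pi\rangle-\langle\dia,\dia\rangle=2\langle\sigma,\dia\rangle+\langle\sigma,\sigma\rangle
\end{equation}
whenever the integrals converge absolutely. In each case below we show that both terms on the right are nonnegative.

A continuous function $\phi:[0,\infty)\to[0,\infty)$ is \emph{completely monotone} if it is smooth on $(0,\infty)$ and $(-1)^n\phi^{(n)}\ge0$ there for every $n\ge0$. Bernstein's theorem \citep[Theorem 1.4]{SSV} states that such a function has the form
\begin{equation}\label{eq:bernstein}
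\phi(u)=\int_{[0,\infty)}e^{-ru}\dd\rho(r)
\end{equation}
for a finite positive measure $\rho$. We also use the fact that a finite signed measure is determined by its Fourier transform.

\section{The diamond transport for completely monotone costs}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\mu,\nu$ be symmetric, and let $\Delta\in[0,\infty]$ be the larger of the diameters of their supports. Let $c$ be given by \eqref{eq:cost}, where $\phi$ is completely monotone and
\begin{equation}\label{eq:concave}
\phi'(u)+2u\phi''(u)\le0\qquad\mbox{for }0<u<\Delta^2.
\end{equation}
Then $\dia$ minimizes the transport cost over $\Pi(\mu,\nu)$. If $\phi$ is not constant, there is no other minimizer.
\end{theorem}

\begin{remark}\label{rem:D}
In \citet[Theorem 12]{WZ25}, the inequality in \eqref{eq:concave} is assumed on a set $\mathcal D$ that contains $(x-x')^2$ for $\mu\otimes\mu$-a.e.\ $(x,x')$ and $(y-y')^2$ for $\nu\otimes\nu$-a.e.\ $(y,y')$. If $\mathcal D$ is an interval, it contains $(0,\Delta^2)$. If the two supports are intervals, any such $\mathcal D$ is dense in $(0,\Delta^2)$, and \eqref{eq:concave} follows by continuity. Theorem \ref{thm:main} covers both situations. For an arbitrary $\mathcal D$ the conclusion can fail, as Example \ref{ex:gap} shows.
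\end{remark}

The following lemma controls the linear term in \eqref{eq:expand}. Its last step is the classical proof of the rearrangement inequality for a product \citep[Chapter X]{HLP}, in the form due to Hoeffding and Fr\'echet.

\begin{lemma}\label{lem:key}
Let $\mu,\nu$ be symmetric about $0$, and let $I,J$ be the convex hulls of their supports. Let $f,g:\R\to[0,\infty)$ be even and continuous. Suppose that $f$ on $2I$ and $g$ on $2J$ are both concave or both convex. Then, for the cost $c=f(x-x')g(y-y')$,
$$
\langle\pi,\dia\rangle\ge\langle\dia,\dia\rangle\qquad\mbox{for all }\pi\in\Pi(\mu,\nu).
$$
\end{lemma}

\begin{proof}
For $a\in I$ and $b\in J$, set
$$
f_a(x)=\frac{f(x-a)+f(x+a)}2,\qquad g_b(y)=\frac{g(y-b)+g(y+b)}2.
$$
Averaging over the signs in \eqref{eq:radii} gives
\begin{equation}\label{eq:fold}
\langle\pi,\dia\rangle=\E\left[\int f_A(x)g_B(y)\dd\pi(x,y)\right].
\end{equation}
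So it suffices to show that $\dia$ minimizes $\int f_a(x)g_b(y)\dd\pi$ for each fixed $a$ and $b$.

The functions $f_a$ on $I$ and $g_b$ on $J$ are even, and they are both concave or both convex. Hence they are both decreasing or both increasing in the absolute value of the argument. For every coupling $\pi$,
\begin{align*}
\int f_a(x)g_b(y)\dd\pi&=\int_0^\infty\!\!\int_0^\infty\pi\big(f_a(x)>s,\ g_b(y)>t\big)\dd s\dd t\\
&\ge\int_0^\infty\!\!\int_0^\infty\big(\mu(f_a>s)+\nu(g_b>t)-1\big)_+\dd s\dd t,
\end{align*}
and the last expression does not depend on $\pi$. Under $\dia$, the two events are $\{f_a(A)>s\}$ and $\{g_b(B)>t\}$. One of them says that $W$ lies in an initial segment of $(0,1)$, and the other that $W$ lies in a final segment. Two such segments are disjoint or cover $(0,1)$, so equality holds for $\dia$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi(t)=\phi(t^2)$ and $\sigma=\pi-\dia$, where $\pi\in\Pi(\mu,\nu)$. Since $c$ is bounded, \eqref{eq:expand} applies.

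By \eqref{eq:concave}, $\psi''(t)=2\phi'(t^2)+4t^2\phi''(t^2)\le0$ for $0<t<\Delta$. As $\psi$ is even, continuous and decreasing in $|t|$, it is concave for $|t|\le\Delta$. Lemma \ref{lem:key} with $f=g=\psi$ gives $\langle\sigma,\dia\rangle\ge0$.

By \eqref{eq:bernstein}, $\psi(t)=\int e^{ist}\dd\lambda(s)$, where $\lambda=\int\mathrm N(0,2r)\dd\rho(r)$ is a finite mixture of centred normal laws and $\mathrm N(0,0)=\delta_0$. Fubini's theorem and \eqref{eq:expand} now yield
\begin{equation}\label{eq:gap}
\langle\pi,\pi\rangle-\langle\dia,\dia\rangle\ge\langle\sigma,\sigma\rangle=\iint|\hat\sigma(s,t)|^2\dd\lambda(s)\dd\lambda(t)\ge0.
\end{equation}
Thus $\dia$ is a minimizer. If $\phi$ is not constant, then $\rho((0,\infty))>0$, so $\lambda$ has full support. For a minimizer $\pi$, the continuous function $\hat\sigma$ must then vanish everywhere, and hence $\pi=\dia$.
\end{proof}

The representation of $\psi$ goes back to \citet{Sch}, and the equality in \eqref{eq:gap} is the standard Fourier formula for a kernel distance between measures \citep{SGFSL}.

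\section{Other cost functions}\label{sec:other}

Nothing in this section is needed for Theorem \ref{thm:main}. We show that the same proof gives the other two diamond theorems of \citet{WZ25} and the general criterion of \citet{WZ26}. We repeatedly use that both marginals of $\sigma=\pi-\dia$ vanish, so that an integrable function of $x$ alone, or of $y$ alone, has integral zero against $\sigma$.

\subsection{The rectangular and $q$-rectangular cost functions}

The next result contains Theorems 11 and 14 of \citet{WZ25}. Mixed exponents, the natural moment conditions and uniqueness in case (i) were obtained by \citet[Theorems 3 and 4]{WZ26}.

\begin{theorem}\label{thm:power}
Let $p,q\in[1,2]$, $\mu\in\mathcal P_p(\R)$, $\nu\in\mathcal P_q(\R)$, and $c=|x-x'|^p|y-y'|^q$. Suppose that either
\begin{enumerate}
\item[(i)] $\mu$ and $\nu$ are symmetric, or
\item[(ii)] $p=q=1$.
\end{enumerate}
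Then $\dia$ has finite transport cost and is a minimizer. It is the only minimizer if $p,q<2$.
\end{theorem}

\begin{proof}
\emph{Integrability.} Let $M(x,y)=(1+|x|^p)(1+|y|^q)$, so that $c\le4M(x,y)M(x',y')$. In \eqref{eq:dia}, the first coordinate is bounded on $\{W\le1/2\}$ and the second on $\{W>1/2\}$. Hence $M$ is $\dia$-integrable, and $\dia$ has finite cost.

We need only consider a competitor $\pi$ of finite cost. Then $\int c(x,y,x',y')\dd\pi(x,y)<\infty$ for some $(x',y')$. Together with the moment assumptions, this makes $(1+|x-x'|^p)(1+|y-y'|^q)$, and therefore $M$, integrable under $\pi$. So $c$ is integrable under $(\pi+\dia)^{\otimes2}$, which justifies \eqref{eq:expand} and the uses of Fubini's theorem below.

\emph{The linear term.} In case (i), Lemma \ref{lem:key} applies to the convex functions $|t|^p$ and $|t|^q$. In case (ii), define for $w\in(0,1)$ the intervals
$$
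I_w=\Big[Q_\mu\Big(\frac{1-w}2\Big),Q_\mu\Big(\frac{1+w}2\Big)\Big],\qquad
J_w=\Big[Q_\nu\Big(\frac w2\Big),Q_\nu\Big(1-\frac w2\Big)\Big].
$$
The mean distance from a point to the two ends of an interval equals its distance to the interval plus half the length. Averaging over the signs in \eqref{eq:dia} therefore gives
$$
\langle\sigma,\dia\rangle=\int_0^1\!\!\int\dist(x,I_w)\dist(y,J_w)\dd\sigma(x,y)\dd w.
$$
The integrand is nonnegative. It vanishes $\dia$-a.e., because the first coordinate of \eqref{eq:dia} lies in $I_w$ when $W\le w$ and the second lies in $J_w$ when $W\ge w$. Thus $\langle\sigma,\dia\rangle\ge0$.

\emph{The quadratic term.} We follow the computation behind distance covariance \citep{SRB}. Let $p,q<2$. By scaling, $|z|^p=k_p\int_\R(1-\cos sz)|s|^{-1-p}\dd s$ for a constant $k_p>0$. Since the marginals of $\sigma$ vanish,
$$
\iint\big(1-\cos s(x-x')\big)\big(1-\cos t(y-y')\big)\dd\sigma\otimes\mathrm d\sigma=\frac{|\hat\sigma(s,t)|^2+|\hat\sigma(s,-t)|^2}{2}.
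$$
It follows that
$$
\langle\sigma,\sigma\rangle=k_pk_q\iint\frac{|\hat\sigma(s,t)|^2}{|s|^{1+p}|t|^{1+q}}\dd s\dd t,
$$
which is positive unless $\sigma=0$. If an exponent equals $2$, approach it from below with $\sigma$ fixed. The integrands are dominated by $9M(x,y)M(x',y')$, so $\langle\sigma,\sigma\rangle\ge0$ in the limit. Both claims now follow from \eqref{eq:expand}.
\end{proof}

\subsection{Cost functions that are not products}

The conclusion of Lemma \ref{lem:key} is preserved under positive mixtures of costs. This is all that is needed for Theorem 2 of \citet{WZ26}, which we restate.

\begin{proposition}\label{prop:h}
Let $\mu,\nu$ be symmetric with compact supports of diameters $\Delta_\mu,\Delta_\nu>0$, and let $c=h(|x-x'|,|y-y'|)$. Suppose that $h$ is continuous on $R=[0,\Delta_\mu]\times[0,\Delta_\nu]$ and $C^2$ in its interior. Suppose also that $\partial_r\partial_sh$ extends to a continuous function $H$ on $R$ that is nonnegative, increasing in each variable and supermodular.

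If $c$ is a positive definite kernel on $\operatorname{supp}\mu\times\operatorname{supp}\nu$, then $\dia$ is a minimizer. It is the only one if $\langle\sigma,\sigma\rangle>0$ for every nonzero finite signed measure $\sigma$ on that set.
\end{proposition}

\begin{proof}
The conditions on $H$ say that it is the distribution function of a finite positive measure $\omega$ on $R$. Integrating once in each variable gives
$$
h(r,s)=h(r,0)+h(0,s)-h(0,0)+\int(r-u)_+(s-v)_+\dd\omega(u,v).
$$
The first three terms contribute nothing to $\langle\sigma,\dia\rangle$. Lemma \ref{lem:key}, applied to $f(t)=(|t|-u)_+$ and $g(t)=(|t|-v)_+$, shows that the last contributes a nonnegative amount. Positive definiteness gives $\langle\sigma,\sigma\rangle\ge0$ for finitely supported $\sigma$, and hence for all $\sigma$ by uniform continuity of $c$. Now apply \eqref{eq:expand}.
\end{proof}

\section{Conclusion}\label{sec:concl}

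The two hypotheses on $\phi$ in Theorem \ref{thm:main} act on separate terms of \eqref{eq:expand}. Concavity gives the sign of the linear term, and complete monotonicity gives the sign of the quadratic term. Two questions are not addressed by this argument.
\begin{enumerate}
\item[(i)] For asymmetric marginals, averaging over the signs no longer produces even functions. Apart from the rectangular cost, we obtain no information on the diamond-shaped minimizers conjectured in \citet[Appendix D]{WZ25}.
\item[(ii)] For $|x-x'|^p|y-y'|^q$ with an exponent above $2$, Lemma \ref{lem:key} still gives the first-order condition at $\dia$ for symmetric marginals. The Fourier formula for the quadratic term is then unavailable.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem[Hardy et~al.(1952)]{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

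\bibitem[Schilling et~al.(2012)]{SSV}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek.
\emph{Bernstein Functions: Theory and Applications}. De Gruyter, second edition, 2012.

\bibitem[Schoenberg(1938)]{Sch}
I.~J. Schoenberg.
Metric spaces and completely monotone functions.
\emph{Annals of Mathematics}, 39:811--841, 1938.

\bibitem[Sriperumbudur et~al.(2010)]{SGFSL}
B.~K. Sriperumbudur, A.~Gretton, K.~Fukumizu, B.~Sch\"olkopf, and G.~R.~G. Lanckriet.
Hilbert space embeddings and metrics on probability measures.
\emph{Journal of Machine Learning Research}, 11:1517--1561, 2010.

\bibitem[Sz\'ekely et~al.(2007)]{SRB}
G.~J. Sz\'ekely, M.~L. Rizzo, and N.~K. Bakirov.
Measuring and testing dependence by correlation of distances.
\emph{Annals of Statistics}, 35:2769--2794, 2007.

\bibitem[Wang and Zhang(2025)]{WZ25}
R.~Wang and Z.~Zhang.
Quadratic-form optimal transport.
\emph{Mathematical Programming}, 2025. doi:10.1007/s10107-025-02282-5; arXiv:2501.04658.

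\bibitem[Wang and Zhang(2026)]{WZ26}
R.~Wang and Z.~Zhang.
Diamond transports in quadratic-form and distorted optimal transport.
arXiv:2607.22589, 2026.

\end{thebibliography}

\appendix

\begin{center}
\LARGE\bf Appendices
\end{center}

\section{Concavity at the occurring distances is not enough}\label{app:gap}

\begin{example}\label{ex:gap}
Let $\mu=\nu$ be uniform on $\{-1,0,1\}$, so that the squared distances lie in $\mathcal D=\{0,1,4\}$. Take the completely monotone function $\phi(u)=e^{-10u}+e^{-u/10}$. Then
$$
\phi'(u)+2u\phi''(u)=10(20u-1)e^{-10u}+\frac{u-5}{50}\,e^{-u/10}.
$$
Its values on $\mathcal D$ are $-10.1$, $190e^{-10}-0.08e^{-0.1}$ and $790e^{-40}-0.02e^{-0.4}$, all of which are negative.

By \eqref{eq:radii}, $\dia$ has mass $1/12$ at each corner of the grid, $1/6$ at the middle of each side, and $0$ at the centre. In other words, $\dia=\ind-(v\otimes v)/36$, where $\ind=\mu\otimes\nu$ and $v=(1,-2,1)^\top$. Let $k_j=\phi(j^2)$, let $K=(k_{|i-j|})_{i,j\in\{-1,0,1\}}$, and let $\mathbf 1=(1,1,1)^\top$. For the cost \eqref{eq:cost},
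$$
\langle\dia,\dia\rangle-\langle\ind,\ind\rangle
=\frac{(v^\top Kv)^2}{36^2}-\frac{2}{36}\Big(\frac{v^\top K\mathbf 1}{3}\Big)^2
=\frac{(3k_0-4k_1+k_2)^2-8(k_1-k_2)^2}{324}.
$$
Here $k_0=2$ and $1/2<k_2<k_1<1$, so the last numerator exceeds $(5/2)^2-2>0$. The independent coupling is therefore strictly cheaper than $\dia$.
\end{example}

\section{The exact threshold for the Gaussian cost function}\label{app:gauss}

For $\phi(u)=e^{-\alpha u}$ and marginals on $[-L,L]$, condition \eqref{eq:concave} with $\Delta=2L$ reads $8\alpha L^2\le1$. This is also the range in \citet[Example 2(ii)]{WZ26}. The proof of Lemma \ref{lem:key} uses concavity only to make $f_a$ and $g_b$ monotone. Checking that property directly doubles the admissible $L$, and the resulting bound is sharp.

\begin{proposition}\label{prop:gauss}
Let $\alpha,L>0$ and $c=e^{-\alpha((x-x')^2+(y-y')^2)}$. Then $\dia$ is a minimizer for all symmetric $\mu,\nu$ supported in $[-L,L]$ if and only if $2\alpha L^2\le1$. In that case it is the only minimizer.
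\end{proposition}

\begin{proof}
With $f(t)=g(t)=e^{-\alpha t^2}$, we have $f_a(x)=e^{-\alpha(x^2+a^2)}\cosh(2\alpha ax)$. For $a,x\ge0$,
$$
(\log f_a)'(x)=2\alpha\big(a\tanh(2\alpha ax)-x\big)\le2\alpha x(2\alpha a^2-1).
$$
If $2\alpha L^2\le1$, then $f_a$ decreases in $|x|$ whenever $|a|\le L$. The proofs of Lemma \ref{lem:key} and Theorem \ref{thm:main} then give optimality and uniqueness.

Suppose that $2\alpha L^2>1$. Since $f_L'(0)=0$ and $(\log f_L)''(0)=2\alpha(2\alpha L^2-1)>0$, there is $z\in(0,L)$ with $f_L(z)>f_L(0)$. For $\theta\in(0,1/2)$, choose the marginals, symmetric about $0$, for which $(A,B)$ takes the values $(0,L)$, $(z,0)$, $(L,0)$ with probabilities $\theta$, $\theta$, $1-2\theta$. Let $\pi$ give these probabilities to the radii $(0,0)$, $(z,L)$, $(L,0)$ instead, again with independent uniform signs. Then $\pi\in\Pi(\mu,\nu)$, and \eqref{eq:fold} gives, for $\sigma=\pi-\dia$,
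$$
\langle\sigma,\dia\rangle=\theta\,\E\big[(f_A(z)-f_A(0))(f_B(L)-f_B(0))\big].
$$
As $\theta\to0$, the expectation tends to $(f_L(z)-f_L(0))(e^{-\alpha L^2}-1)<0$. Fix $\theta$ for which it is negative. By \eqref{eq:expand}, the cost of the coupling $\dia+\delta\sigma$ differs from that of $\dia$ by $2\delta\langle\sigma,\dia\rangle+\delta^2\langle\sigma,\sigma\rangle$, which is negative for small $\delta>0$.
\end{proof}

\end{document}
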